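\documentclass[leqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\gL}{g^{\L,q}}
\newcommand{\gD}{g^{\Delta,q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}


\begin{document}

\title[Schr\"odinger square functions and uniform convexity]{Schr\"odinger square functions and uniform convexity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abu-Falahah, Stinga and Torrea characterized the Banach spaces with an equivalent $q$-uniformly convex norm through $L^p$, $H^1$ and $BMO$ estimates for the Poisson square function of $\L=-\Delta+V$, with $V$ in a reverse H\"older class. We give a short proof of their theorem. One pointwise inequality replaces the localization procedure, and one renorming argument gives all the converse implications. We use no martingales and do not assume the corresponding theorem for the Laplacian.
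\end{abstract}

\maketitle

\section{Introduction}

Let $\L=-\Delta+V$ on $\Real^d$, $d\geq3$. We assume that $V\geq0$ is not almost everywhere zero and belongs to the reverse H\"older class \eqref{RH} of some order $s>d/2$. Write $\P_t=e^{-t\sqrt{\L}}$. For $2\leq q<\infty$ and a function $f$ with values in a Banach space $X$, put
\[
\gL f(x)=\left(\int_0^\infty\norm{t\partial_t\P_tf(x)}_X^q\,\frac{dt}{t}\right)^{1/q},\qquad x\in\Real^d.
\]
The equivalence of (i)--(vi) below is the main result of Abu-Falahah, Stinga and Torrea \cite{AST}. We add condition (vii), through which all our converse implications pass.

\begin{thmA}
For a Banach space $X$ and $2\leq q<\infty$, each of the following conditions implies all the others.
\begin{enumerate}[(i)]
\item Some equivalent norm on $X$ is $q$-uniformly convex.
\item $\gL$ is bounded from $BMO_{\L,X}$ to $BMO_{\L}$.
\item $\gL$ is bounded from $L^p_X(\Real^d)$ to $L^p(\Real^d)$ for every (equivalently, for some) $1<p<\infty$.
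\item $\gL$ is bounded from $L^1_X(\Real^d)$ to weak-$L^1(\Real^d)$.
\item $\gL$ is bounded from $H^1_{\L,X}$ to $L^1(\Real^d)$.
\item $\gL f<\infty$ almost everywhere whenever $f\in L^1_X(\Real^d)$.
\item $\gL f<\infty$ almost everywhere whenever $f\in L^\infty_X(\Real^d)$ has compact support.
\end{enumerate}
\end{thmA}

The proof in \cite{AST} follows Shen \cite{Shen} in cutting the kernels at $\abs{x-y}=\rho(x)$, where $\rho$ is the critical radius. This cut causes most of the work. A covering by critical balls is needed to bound the localized classical operator on $L^p$. Since the localized kernel is rough, the $BMO$ estimate has five error terms. The converse implications are obtained one at a time, by dilations or by the covering. Finally, everything rests on the analogue of Theorem A for the Laplacian, due to Xu \cite{Xu} and Mart\'inez, Torrea and Xu \cite{MTX}, which reaches uniform convexity through martingale cotype and Pisier's renorming theorem \cite{Pisier}.

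Some parts of Theorem A can be approached by later general results. The implication (i)$\Rightarrow$(iii) is contained in Xu's theorem on semigroups of regular contractions \cite{Xu25}, which uses dilations and holomorphic functional calculus. In the scalar case, $BMO_\L$ estimates for square functions follow from the $T1$ theorem of \cite{MSTZ}, which requires H\"older estimates for the kernels. We use none of these results, and nothing proved in \cite{AST}.

\medskip
\noindent\textbf{Description of the method.} \textit{Let $g_\tau$ be the classical square function with the integration restricted to $0<t<\tau$. We show that
\[
\abs{\gL f(x)-g_\tau f(x)}\leq C\,Rf(x)\qquad\text{whenever }\tau\text{ is comparable to }\rho(x),
\]
where $R$ is a positive operator, bounded on every $L^p$ and from $BMO_\L$ to $L^\infty$. Since $g_\tau$ increases with $\tau$, it inherits the classical $L^p$ bounds with no argument. On a small ball we may keep $\tau$ fixed, and then $g_\tau$ is given by a smooth convolution kernel with integral zero. For the converse we minimize the mean of $\exp(-(g_1f)^q)$ over periodic functions $f$ with values in the unit ball and prescribed mean $\xi$. Under \emph{(vii)} the infimum is a uniformly convex function of $\xi$, and one of its sublevel sets is the new unit ball.}
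\medskip

Several ingredients come from earlier work. Splitting the time variable at the critical radius appears in Dziuba\'nski et al.\ \cite{DGMTZ}. The reduction to heat kernels by subordination and the estimates for $R$ follow the treatment of the two error kernels in \cite{AST}. The proof of Theorem \ref{direct} combines Pisier's telescoping argument \cite{Pisier} with the factorization of the semigroup used by Hyt\"onen and Naor \cite{HN}. In Theorem \ref{converse}, renorming by an infimum goes back to Enflo \cite{Enflo} and Pisier, and the use of widely separated scales to Bourgain \cite{Bourgain} (see also \cite{Xu}). The passage from a uniformly convex function to a norm is of the kind studied in \cite{BGHV}. For the Laplacian, almost everywhere finiteness was known to imply (i) when assumed on $L^1_X$ \cite{MTX} or on $L^p_X$, $p<\infty$ \cite{TZ}, and a Carleson measure criterion is given in \cite{OX}. We have not seen condition (vii), or the exponential functional that exploits it, in the literature.

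We write $\norm{\cdot}$ for the norm of $X$ and $\norm{\cdot}_p$ for that of the Bochner space $L^p_X=L^p_X(\Real^d)$. The space $L^q(dt/t)$ is taken over $(0,\infty)$. Constants $C,c>0$ may depend on $d,V,p,q$ and $X$.

Section \ref{pre} fixes the notation and recalls the standard estimates. Section \ref{technical} proves the pointwise inequality and the two facts that we need about the classical square function. Theorem A is deduced in Section \ref{final}.

\section{Preliminaries}\label{pre}

The hypothesis on $V$ is that, for all balls $B$,
\begin{equation}\label{RH}
\left(\frac1{\abs B}\int_BV^s\right)^{1/s}\leq\frac C{\abs B}\int_BV.
\end{equation}
The critical radius $\rho(x)=\sup\{r>0:r^{2-d}\int_{B(x,r)}V\leq1\}$ is then positive and finite. Let $k_t(x,y)$ be the kernel of $e^{-t\L}$ and let $h_t(z)=(4\pi t)^{-d/2}e^{-\abs z^2/4t}$. The next two scalar lemmas contain all that we use about $V$.

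\begin{lem}[{\cite[Lemma 1.4]{Shen}}]\label{shen}
There is $k_0\geq1$ such that, for all $x,x_0\in\Real^d$,
\[
C^{-1}\left(1+\frac{\abs{x-x_0}}{\rho(x_0)}\right)^{-k_0}\leq\frac{\rho(x)}{\rho(x_0)}\leq C\left(1+\frac{\abs{x-x_0}}{\rho(x_0)}\right)^{k_0/(k_0+1)}.
\]
\end{lem}

Thus, with $\theta=1/(k_0+1)$, we can fix $A\geq1$ such that
\begin{align}
A^{-1}\rho(x_0)\leq\rho(x)&\leq A\rho(x_0)&&\text{if }\abs{x-x_0}\leq\rho(x_0),\label{near}\\
\rho(x)&\leq A\rho(x_0)^\theta r^{1-\theta}&&\text{if }r\geq\max\{\abs{x-x_0},\rho(x_0)\}.\label{far}
\end{align}

\begin{lem}[{\cite{DZ,Kurata}; for (b) see \cite[Proposition 2.16]{DZ}}]\label{heat}
There are $\delta>0$ and a rapidly decreasing function $\omega\geq0$ such that
\begin{enumerate}[\rm(a)]
\item $0\leq k_t(x,y)\leq Ct^{-d/2}e^{-\abs{x-y}^2/5t}\big(1+\sqrt t/\rho(x)\big)^{-1}$ for all $t>0$;
\item $\abs{k_t(x,y)-h_t(x-y)}\leq\big(\sqrt t/\rho(x)\big)^\delta\,t^{-d/2}\omega\big((x-y)/\sqrt t\big)$ for $\sqrt t\leq\rho(x)$.
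\end{enumerate}
\end{lem}

Let $P_t(z)=c_dt(t^2+\abs z^2)^{-(d+1)/2}$ be the classical Poisson kernel and let $Q_t=t\partial_tP_t$. The same symbols denote the convolution operators. All functions $f$ below satisfy $\int\norm{f(y)}(1+\abs y)^{-d-1}dy<\infty$. The subordination formula reads
\[
\P_t=\frac1{\sqrt\pi}\int_0^\infty\frac tv\,e^{-t^2/4v^2}e^{-v^2\L}\,\frac{dv}v.
\]
With $\phi(a)=\pi^{-1/2}a(1-a^2/2)e^{-a^2/4}$, it gives
\begin{equation}\label{sub}
t\partial_t\P_tf(x)=\int_{\Real^d}\int_0^\infty\phi(t/v)\,k_{v^2}(x,y)\,\frac{dv}v\,f(y)\,dy.
\end{equation}
The same formula with $h_{v^2}(x-y)$ in place of $k_{v^2}(x,y)$ represents $Q_tf(x)$. The integrals converge absolutely, because the Gaussian bound gives $\int_0^\infty\abs{\phi(t/v)}k_{v^2}(x,y)\,dv/v\leq CP_t(x-y)$.

Define
\[
g_\tau f(x)=\left(\int_0^\tau\norm{Q_tf(x)}^q\,\frac{dt}t\right)^{1/q},\qquad \gD=g_\infty.
\]
We have $\int Q_t=0$, $\abs{Q_t}\leq d\,P_t$ and $\abs{\nabla Q_t(z)}\leq Ct(t+\abs z)^{-d-2}$. Minkowski's inequality and the mean value theorem therefore give
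\begin{gather}
g_\tau f(x)\leq C\tau\int_{\Real^d}\frac{\norm{f(y)}}{\abs{x-y}^{d+1}}\,dy,\label{tail}\\
\norm{Q_t(z+z')-Q_t(z)}_{L^q(dt/t)}\leq\frac{C\abs{z'}}{\abs z^{d+1}},\qquad\abs z\geq2\abs{z'}.\label{smooth}
\end{gather}

Call a ball $B=B(x_0,r)$ \emph{small} if $r<\rho(x_0)$ and \emph{large} otherwise. Let $f_B$ be the mean of $f$ over $B$. The norm of a locally integrable $f$ in $BMO_{\L,X}$ is the least $M$ such that
\[
\frac1{\abs B}\int_B\norm{f-f_B}\leq M\ \text{ for all }B,\qquad\frac1{\abs B}\int_B\norm f\leq M\ \text{ for all large }B.
\]
In the scalar case we write $BMO_\L$. If $M\leq1$, then for every ball $B=B(x_0,r)$,
\begin{gather}
\frac1{\abs B}\int_{2B}\norm{f-f_B}^q\leq C,\qquad\int_{(2B)^c}\frac{\norm{f(y)-f_B}}{\abs{y-x_0}^{d+1}}\,dy\leq\frac Cr,\label{bmo}\\
\frac1{\abs B}\int_B\norm f\leq C\Big(1+\log^+\frac{\rho(x_0)}r\Big).\label{log}
\end{gather}
The first estimate is the John--Nirenberg inequality for the scalar function $\norm{f-f_B}$. The other two follow by summing the bounds $\norm{f_{2^{j+1}B}-f_{2^jB}}\leq2^d$.

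An \emph{atom} is a function $a$ supported in a ball $B$, with $\norm a_\infty\leq\abs B^{-1}$, and with $\int a=0$ if $B$ is small. The space $H^1_{\L,X}$ consists of the sums $\sum\lambda_ja_j$ of atoms with $\sum\abs{\lambda_j}<\infty$. It is normed by the infimum of $\sum\abs{\lambda_j}$.

A norm is \emph{$q$-uniformly convex} if $\norm{(\xi+\eta)/2}\leq1-c\norm{\xi-\eta}^q$ for all unit vectors $\xi,\eta$. An equivalent form, with another constant, is
\begin{equation}\label{uc}
\norm{\frac{\xi+\eta}2}^q+c\norm{\xi-\eta}^q\leq\frac{\norm\xi^q+\norm\eta^q}2,\qquad\xi,\eta\in X;
\end{equation}
see \cite[Proposition 7]{BCL}.

\section{Technical Lemmas}\label{technical}

Put $\varepsilon=\min\{\delta,1/2\}$, $w(a)=\min\{a,1/a\}^\varepsilon$ and
\[
Rf(x)=\int_{\Real^d}K(x,y)\norm{f(y)}\,dy,\qquad K(x,y)=\frac{w(\abs{x-y}/\rho(x))}{\abs{x-y}^d}.
\]
The first two lemmas hold in every Banach space. For quantities that may be infinite, $\abs{a-b}\leq c$ means that $a\leq b+c$ and $b\leq a+c$.

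\begin{lem}\label{compare}
If $A^{-1}\rho(x)\leq\tau\leq A\rho(x)$, then $\abs{\gL f(x)-g_\tau f(x)}\leq C\,Rf(x)$.
\end{lem}

\begin{proof}
Abbreviate $\rho=\rho(x)$, $k=k_{v^2}(x,y)$, $h=h_{v^2}(x-y)$, and set
\[
D(v)=\norm{\phi(t/v)\big(k-\chi_{(0,\tau)}(t)h\big)}_{L^q(dt/t)}.
\]
By \eqref{sub} and Minkowski's inequality, it suffices to show that $\int_0^\infty D(v)\,dv/v\leq CK(x,y)$. Since $\abs{\phi(a)}\leq C\min\{a,1/a\}$ and $k-\chi_{(0,\tau)}h=(k-h)+\chi_{[\tau,\infty)}h$, we have both
\[
D(v)\leq C\Big(\abs{k-h}+\frac v\tau\,h\Big)\qquad\text{and}\qquad D(v)\leq C\Big(k+\frac\tau v\,h\Big).
\]
Use the first bound for $v\leq\rho$ and the second for $v>\rho$. Every rapidly decreasing function is dominated by a multiple of $P_1$, so Lemma \ref{heat} gives $D(v)\leq Cw(v/\rho)P_v(x-y)$ in both cases. Now put $r=\abs{x-y}$, substitute $v=ar$ and use $w(ab)\leq w(b)/w(a)$:
\[
\int_0^\infty D(v)\,\frac{dv}v\leq C\,\frac{w(r/\rho)}{r^d}\int_0^\infty\frac{da}{w(a)(1+a)^{d+1}}=CK(x,y).\qedhere
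\]
\end{proof}

\begin{lem}\label{error}
The operator $R$ is bounded from $L^p_X$ to $L^p$ for $1\leq p\leq\infty$, and from $BMO_{\L,X}$ to $L^\infty$.
\end{lem}

\begin{proof}
In polar coordinates, $\int K(x,y)\,dy=C\int_0^\infty w(a)\,da/a<\infty$. With $r=\abs{x-y}$ we have $w(r/\rho(x))\leq Cw(r/\rho(y))^\theta$. This follows from \eqref{near} if $r\leq\rho(y)$, and from \eqref{far} otherwise. Hence also $\int K(x,y)\,dx\leq C$, and Schur's test gives the $L^p$ bounds. If $\norm f_{BMO_{\L,X}}\leq1$ and $B_j=B(x,2^j\rho(x))$, then \eqref{log} gives
\[
Rf(x)\leq C\sum_{j\in\mathbb Z}\frac{2^{-\varepsilon\abs j}}{\abs{B_j}}\int_{B_j}\norm f\leq C\sum_{j\in\mathbb Z}2^{-\varepsilon\abs j}(1+\abs j)\leq C.\qedhere
\]
\end{proof}

The next two results do not involve the potential. A reader who accepts the theorem for the Laplacian, as quoted in \cite{AST}, may replace both proofs by Remark \ref{shortcut}.

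\begin{thm}\label{direct}
If $X$ has an equivalent $q$-uniformly convex norm, then $\gD$ is bounded from $L^p_X$ to $L^p$ for $1<p<\infty$, and from $L^1_X$ to weak-$L^1$.
\end{thm}

\begin{proof}
We may assume \eqref{uc}. Let $f\in L^q_X$ and $u_t=P_tf$. Apply \eqref{uc} to $\xi=u_t(x-y)$ and $\eta=u_{2t}(x)$, and integrate against the probability measure $P_t(y)\,dy$. The mean of $(\xi+\eta)/2$ is $\eta$, so Jensen's inequality gives
\[
2c\int\norm{u_t(x-y)-u_{2t}(x)}^qP_t(y)\,dy\leq P_t(\norm{u_t}^q)(x)-\norm{u_{2t}(x)}^q.
\]
By the semigroup law and $\int Q_t=0$,
\[
Q_{2t}f(x)=2\int Q_t(y)\big(u_t(x-y)-u_{2t}(x)\big)\,dy.
\]
Use $\abs{Q_t}\leq d\,P_t$ and Jensen's inequality again, and integrate in $x$. This yields $\norm{Q_{2t}f}_q^q\leq C(\norm{u_t}_q^q-\norm{u_{2t}}_q^q)$. The integral in $t$ telescopes:
\[
\int_a^b\norm{Q_{2t}f}_q^q\,\frac{dt}t\leq C\int_a^{2a}\norm{u_t}_q^q\,\frac{dt}t\leq C\norm f_q^q,\qquad0<a<b<\infty.
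\]
This proves the case $p=q$. Thus $f\mapsto(Q_tf)_{t>0}$ is a bounded convolution operator from $L^q_X$ to $L^q_E$, where $E=L^q_X(dt/t)$. Its kernel has norm $C\abs z^{-d}$ and satisfies H\"ormander's condition, by \eqref{smooth}. By the Calder\'on--Zygmund theorem, which holds for arbitrary Banach spaces $X$ and $E$ \cite{RRT}, such an operator is of strong type $(p,p)$ for $1<p<\infty$ and of weak type $(1,1)$.
\end{proof}

\begin{thm}\label{converse}
If $g_1f<\infty$ almost everywhere for every compactly supported $f\in L^\infty_X$, then $X$ has an equivalent $q$-uniformly convex norm.
\end{thm}

\begin{proof}
By \eqref{tail}, the part of a bounded function outside $B(x,1)$ contributes a finite amount to $g_1f(x)$. So the hypothesis extends to all $f\in L^\infty_X$.

Let $\Omega=[0,1)^d$, let $Y$ be the Banach space of $\mathbb Z^d$-periodic functions in $L^\infty_X$, and let $U$ be the closed unit ball of $X$. For $f\in Y$ put $e_f=\exp(-(g_1f)^q)$, a periodic function with values in $[0,1]$. Define
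\[
\Psi(\xi)=\inf\Big\{\int_\Omega e_f\ :\ f\in Y,\ \norm f_\infty\leq1,\ \int_\Omega f=\xi\Big\},\qquad\xi\in U.
\]
Then $\Psi\leq1$, and $\Psi(\lambda\xi)=\Psi(\xi)$ for scalars $\lambda$ of modulus one.

\smallskip
\noindent\emph{Step 1: $\Psi$ has a positive lower bound.} The sets
\[
Y_j=\big\{f\in Y:\abs{\{x\in\Omega:g_1f(x)>j\}}\leq1/4\big\},\qquad j\geq1,
\]
cover $Y$. They are closed by Fatou's lemma, since $f_n\to f$ in $Y$ implies $g_1f\leq\liminf g_1f_n$ pointwise. By Baire's theorem some $Y_j$ contains a closed ball, with center $f_0$ and radius $r>0$, say. If $f\in Y$ and $\norm f_\infty\leq1$, then
\[
r\,g_1f\leq g_1(f_0+rf)+g_1f_0\leq2j
\]
on at least half of $\Omega$. Hence $\Psi\geq\frac12\exp(-(2j/r)^q)$.

\smallskip
\noindent\emph{Step 2: there is $0<\kappa\leq1$ such that}
\begin{equation}\label{mid}
\Psi\Big(\frac{\xi_++\xi_-}2\Big)+\kappa\norm{\xi_+-\xi_-}^q\leq\frac{\Psi(\xi_+)+\Psi(\xi_-)}2,\qquad\xi_\pm\in U.
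\end{equation}
We use Fej\'er's lemma: if $u$ is bounded and periodic, scalar or $X$-valued, and $\psi\in L^1(\Real^d)$, then
\begin{equation}\label{fejer}
\lim_{n\to\infty}\int_{\Real^d}\psi(y)u(ny)\,dy=\int_{\Real^d}\psi\int_\Omega u\qquad\text{in norm}.
\end{equation}
This is clear when $\psi$ is the indicator of a box, and follows in general by density.

Let $f_\pm$ be competitors for $\Psi(\xi_\pm)$ and put $\eta=(\xi_+-\xi_-)/2$. Let $\sigma(x)=\operatorname{sgn}\sin2\pi x_1$ and $\Omega_\pm=\Omega\cap\{\sigma=\pm1\}$. For even $n$ define
\[
F_n(x)=f_\pm(nx)\qquad\text{where }\sigma(x)=\pm1.
\]
Up to null sets, $\Omega_\pm$ are unions of period cubes of $f_\pm(n\,\cdot)$. So $F_n$ is a competitor for the midpoint of $\xi_\pm$. We estimate $g_1F_n(x)$, for $x\in\Omega_\pm$, on two disjoint ranges of $t$.

First take $t<1/n$. The functions $F_n$ and $f_\pm(n\,\cdot)$ agree on a ball around $x$ that does not depend on $n$. By \eqref{tail} and scaling,
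\[
\abs{g_{1/n}F_n(x)-(g_1f_\pm)(nx)}\leq C_x/n.
\]
Next take $1/2<t<1$. By \eqref{fejer} and $Q_t1=0$, we have $Q_tF_n(x)\to Q_t\sigma(x)\,\eta$ boundedly. Hence
\[
\int_{1/2}^1\norm{Q_tF_n(x)}^q\,\frac{dt}t\longrightarrow\norm\eta^q\gamma(x),\qquad\text{where }\gamma(x)=\int_{1/2}^1\abs{Q_t\sigma(x)}^q\,\frac{dt}t.
\]
Discard the remaining values of $t$. Since $a\mapsto e^{-a^q}$ is Lipschitz on $[0,\infty)$, dominated convergence and \eqref{fejer} give
\[
\int_\Omega e_{F_n}\leq\sum_\pm\int_{\Omega_\pm}e_{f_\pm}(nx)\,e^{-\norm\eta^q\gamma(x)}\,dx+o(1)\longrightarrow\sum_\pm\int_\Omega e_{f_\pm}\int_{\Omega_\pm}e^{-\norm\eta^q\gamma}.
\]
The function $\gamma$ is bounded and has period $1/2$ in $x_1$. It is not almost everywhere zero, because the Fourier coefficient of $Q_t\sigma$ at $(1,0,\dots,0)$ does not vanish. As $\norm\eta\leq1$, it follows that $\int_{\Omega_\pm}e^{-\norm\eta^q\gamma}\leq\frac12-c\norm\eta^q$. Taking infima over $f_\pm$ we obtain
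\[
\Psi\Big(\frac{\xi_++\xi_-}2\Big)\leq\Big(\frac12-c\norm\eta^q\Big)\big(\Psi(\xi_+)+\Psi(\xi_-)\big).
\]
Together with Step 1, this proves \eqref{mid}.

\smallskip
\noindent\emph{Step 3: the norm.} Being bounded and midpoint convex, $\Psi$ is convex on $U$ and continuous in its interior. By \eqref{mid} with $\xi_\pm=\pm\xi$, and by convexity along rays,
\[
\kappa\norm{2\xi}^q\leq\Psi(\xi)-\Psi(0)\leq\norm\xi.
\]
So $W=\{\xi\in U:\Psi(\xi)\leq\Psi(0)+\kappa\}$ satisfies $\kappa U\subset W\subset\frac12U$. It is closed and absolutely convex. It is therefore the unit ball of an equivalent norm $\norm\cdot_*\leq\kappa^{-1}\norm\cdot$.

Let $\xi_\pm\in W$, let $\zeta$ be their midpoint, and put $\lambda=\kappa\norm{\xi_+-\xi_-}^q\leq1$. Since $2\zeta\in U$, convexity and \eqref{mid} give
\[
\Psi((1+\lambda)\zeta)\leq(1-\lambda)\Psi(\zeta)+\lambda\Psi(2\zeta)\leq\Psi(\zeta)+\lambda\leq\Psi(0)+\kappa.
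\]
Thus $\norm\zeta_*\leq(1+\lambda)^{-1}\leq1-\lambda/2\leq1-\frac12\kappa^{q+1}\norm{\xi_+-\xi_-}_*^q$.
\end{proof}

\begin{rem}\label{shortcut}
The results of \cite{MTX,Pisier,Xu} on which \cite{AST} relies include Theorem \ref{direct}. They also say that (i) holds if $\gD f<\infty$ almost everywhere for all $f\in L^1_X$. Granting this, Theorem \ref{converse} takes a few lines. As before, its hypothesis extends to $L^\infty_X$. Let $f=f_0+\sum b_j$ be the Calder\'on--Zygmund decomposition of $f\in L^1_X$ at height $\lambda$. Then $f_0$ is bounded, so $g_1f_0<\infty$ almost everywhere. By \eqref{smooth}, $\sum g_1b_j$ is integrable outside a set of measure at most $C\norm f_1/\lambda$. Letting $\lambda\to\infty$ shows that $\gD f\leq g_1f+C\norm f_1<\infty$ almost everywhere.
\end{rem}

\section{Proof of Theorem A}\label{final}

Lemma \ref{compare} with $\tau=\rho(x)$ gives
\begin{equation}\label{dom}
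\gL f(x)\leq g_{\rho(x)}f(x)+C\,Rf(x)\leq\gD f(x)+C\,Rf(x).
\end{equation}

\smallskip
(i)$\implies$(iii), (iv), (vi). Combine \eqref{dom} with Theorem \ref{direct} and Lemma \ref{error}.

\smallskip
(i)$\implies$(ii). Let $\norm f_{BMO_{\L,X}}\leq1$, so that $Rf\leq C$. Given $B=B(x_0,r)$ and $\tau>0$, put
\[
f_1=(f-f_B)\chi_{2B},\qquad f_2=(f-f_B)\chi_{(2B)^c},\qquad b=g_\tau f_2(x_0).
\]
Since $Q_t$ annihilates constants, \eqref{smooth} and \eqref{bmo} show that, for $x\in B$,
\[
\abs{g_\tau f(x)-b}\leq\gD f_1(x)+\norm{Q_tf_2(x)-Q_tf_2(x_0)}_{L^q_X(dt/t)}\leq\gD f_1(x)+C.
\]
Average over $B$, using H\"older's inequality, the $L^q$ bound for $\gD$ and \eqref{bmo}. Estimate $b$ by \eqref{tail} and \eqref{bmo}. We get, uniformly in $\tau$,
\begin{equation}\label{osc}
\frac1{\abs B}\int_B\abs{g_\tau f-b}\leq C,\qquad0\leq b\leq\frac{C\tau}r.
\end{equation}

If $B$ is small, take $\tau=\rho(x_0)$. By \eqref{near} and Lemma \ref{compare}, $\abs{\gL f-g_\tau f}\leq C$ on $B$. So \eqref{osc} bounds the mean oscillation of $\gL f$ over $B$.

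If $B$ is large, take $\tau=Ar$. By \eqref{far}, $\rho\leq\tau$ on $B$, and \eqref{dom} gives $\gL f\leq g_\tau f+C$ there. So \eqref{osc} bounds the mean of $\gL f$ over $B$, and hence also its mean oscillation.

\smallskip
(i)$\implies$(v). The kernel of $t\partial_t\P_t$ is bounded for each $t$, and an atomic series $f=\sum\lambda_ja_j$ converges in $L^1_X$. Hence $\gL f\leq\sum\abs{\lambda_j}\gL a_j$ pointwise. By \eqref{dom} and Lemma \ref{error}, it suffices to prove $\int g_{\rho(x)}a(x)\,dx\leq C$ for an atom $a$ with ball $B=B(x_0,r)$.

The integral over $2B$ is at most $\abs{2B}^{1-1/q}\norm{\gD a}_q\leq C$. Let $x\notin2B$. If $B$ is small, then $\int a=0$ and \eqref{smooth} give
\[
g_{\rho(x)}a(x)\leq Cr\abs{x-x_0}^{-d-1}.
\]
If $B$ is large, then \eqref{tail}, and \eqref{far} with $\abs{x-x_0}$ in place of $r$, give
\[
g_{\rho(x)}a(x)\leq C\rho(x)\abs{x-x_0}^{-d-1}\leq Cr^\theta\abs{x-x_0}^{-d-\theta}.
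\]
In both cases the integral over $(2B)^c$ is at most $C$.

\smallskip
Each of (ii)--(vi) implies (vii). A bounded function with compact support lies in $BMO_{\L,X}$ and in every $L^p_X$. It is also a multiple of an atom associated with a large ball.

\smallskip
(vii)$\implies$(i). Let $f\in L^\infty_X$ have compact support. Since $\norm{Q_tf(x)}\leq d\norm f_\infty$, Lemmas \ref{compare} and \ref{error} give
\[
g_1f(x)\leq g_{\rho(x)}f(x)+d\norm f_\infty\abs{\log\rho(x)}^{1/q}\leq\gL f(x)+C\norm f_\infty\big(1+\abs{\log\rho(x)}^{1/q}\big).
\]
The right side is finite almost everywhere, and Theorem \ref{converse} applies.\qed

\end{document}
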